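\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\hW}{\widehat W}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\title{\bf Limit laws for distances in unicellular maps of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the asymptotic distributions of the typical distance and of the diameter of a uniform unicellular map with $n$ edges whose genus $g$ tends to infinity at any rate. If $\gamma/\sinh\gamma=1-2g/n$, these quantities equal $\gamma^{-1}\log g$ and $3\gamma^{-1}\log g$, up to corrections of order $1+\gamma^{-1}$ with explicit laws. This proves a conjecture of Ray and answers a question of Janson and Louf. The proof compares explorations of the core of the map with explorations of a configuration model.
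\end{abstract}

\section{Introduction}

A \textbf{map} is a finite connected multigraph drawn on a closed oriented surface so as to cut it into discs, called faces. Maps are rooted at a corner and considered up to orientation preserving homeomorphism. A \textbf{unicellular map} has exactly one face. Let $U_{g,n}$ be uniform among the unicellular maps of genus $g$ with $n$ edges. By Euler's formula it has
\[
v=n+1-2g
\]
vertices. Write $\dist$ for its graph distance, and let $V_1,V_2$ be independent uniform vertices.

Ray \cite{Ray} proved that $\dist(V_1,V_2)$ and $\diam(U_{g,n})$ are of order $\log n$ when $g/n\to\theta\in(0,1/2)$. He conjectured that both converge to constants after division by $\log n$, and that the two constants differ because of the tall trees that hang from the map. We identify the constants and the fluctuations, and we remove the assumption on $g/n$.

For $0<g<n/2$ define $\gamma>0$ and $M$ by
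\begin{equation}\label{eq:gamma}
\frac{\gamma}{\sinh\gamma}=1-\frac{2g}{n},\qquad M=2n\,\frac{(1-e^{-\gamma})^2}{1+e^{-\gamma}}.
\end{equation}
The ratio $M/g$ lies between two positive absolute constants. Let $E_i$ and $E_{ij}$ be exponential variables of mean $1$, let $\Theta_1,\Theta_2$ be uniform on $[0,1]$, and let $\omega_1<\omega_2<\cdots$ be a Poisson process of rate $1$ on $(0,\infty)$, all independent. Put
\begin{equation}\label{eq:Xi}
\Xi=\max_{i<j}\frac{E_{ij}}{\omega_i\omega_j},\qquad\text{so that}\qquad \P(\Xi\le x)=\E\prod_{i<j}\bigl(1-e^{-x\omega_i\omega_j}\bigr).
\end{equation}
Almost surely $\sum_{i<j} e^{-x\omega_i\omega_j}<\infty$ for every $x>0$. Hence the maximum is attained, and its law has no atoms. We write $X\approx Y$ if $\sup_t|\P(X\le t)-\P(Y\le t)|\to0$ as $n\to\infty$.

\begin{thm}\label{thm:main}
Suppose that $g=g(n)\to\infty$.
\begin{enumerate}
\item If $v\to\infty$, then
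\[
\dist(V_1,V_2)\approx\left\lceil \frac1\gamma\log\frac{M E_0}{E_1E_2}+\Theta_1-\Theta_2\right\rceil .
\]
\item If $v/\log n\to\infty$, then
\[
\diam(U_{g,n})\approx\left\lfloor \frac1\gamma\log\bigl(M^3\,\Xi\bigr)\right\rfloor .
\]
\end{enumerate}
\end{thm}

This leaves out only genera within $O(\log n)$ of $n/2$, which the next theorem covers. For $\vartheta>0$, take a random probability measure on $\mathbb N$ with Poisson--Dirichlet$(\vartheta)$ weights. Independently for each $d\ge1$, draw a Poisson$(\vartheta/d)$ number of samples, each made of $d$ independent values from this measure. Let $f(\vartheta)$ be the probability that every two samples share a value, and put $f(0)=1$.

\begin{thm}\label{thm:few}
\begin{enumerate}
\item If $v\to\infty$ and $v/\log n\to\vartheta\in[0,\infty)$, then the diameter equals $2$ or $3$, with limiting probabilities $f(\vartheta)$ and $1-f(\vartheta)$.
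\item If $v\ge2$ is fixed and $n\to\infty$, then the diameter equals $1$ or $2$, with limiting probabilities $2^{2-v}$ and $1-2^{2-v}$. Moreover $\P(\dist(V_1,V_2)=2)\to(v-1)(v-2)/(2v^2)$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
\begin{enumerate}
\item The variables
\[
\frac{\dist(V_1,V_2)-\gamma^{-1}\log g}{1+\gamma^{-1}}\qquad\text{and}\qquad
\frac{\diam(U_{g,n})-3\gamma^{-1}\log g}{1+\gamma^{-1}}
\]
are tight over all pairs $(g,n)$ with $1\le g<n/2$.
\item If $g/n\to\theta\in(0,1/2)$ and $\gamma_\theta/\sinh\gamma_\theta=1-2\theta$, then in probability
\[
\frac{\dist(V_1,V_2)}{\log n}\to\frac1{\gamma_\theta},\qquad \frac{\diam(U_{g,n})}{\log n}\to\frac3{\gamma_\theta}.
\]
\item If $g\to\infty$ and $g=o(n)$, then $\gamma\sim\sqrt{12g/n}$, and in distribution
\[
\gamma\dist(V_1,V_2)-\log(12g)\to\log\frac{E_0}{E_1E_2},\qquad
\gamma\diam(U_{g,n})-3\log(12g)\to\log\Xi .
\]
\end{enumerate}
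\end{cor}

\begin{proof}
When $g\to\infty$, everything follows from the two theorems along subsequences. For (iii), note that \eqref{eq:gamma} gives $\gamma^2/6\sim2g/n$ and $M\sim12g$. When $g$ is bounded, $\gamma^{-1}\asymp\sqrt n$. The graph of $U_{g,n}$ is a quotient of a uniform plane tree (Proposition~\ref{prop:marked}), and the diameter of that tree divided by $\sqrt n$ is tight.
\end{proof}

Part (ii) is Ray's conjecture. Part (iii) answers Open problem 1.6 of Janson and Louf \cite{JL2}, which asks for the diameter when $1\ll g\ll n$. For bounded $g$ we claim only tightness.

To our knowledge, the bounds of \cite{Ray} were the best available for either quantity. Angel, Chapuy, Curien and Ray \cite{ACCR} showed that the local limit for $g\sim\theta n$ is a geometric Galton--Watson tree conditioned to survive. Its offspring mean is $e^{\gamma_\theta}$, which suggests the constant $1/\gamma_\theta$. Short cycles were studied in \cite{JL1,JL2}, and the core for $g=o(n)$ in \cite{CKM}. For triangulations of high genus, Budzinski, Chapuy and Louf \cite{BCL} proved logarithmic bounds and conjectured sharp constants, and Lions \cite{Li} has since obtained the constant for typical distances. Theorem~\ref{thm:few}(i) parallels a result of Budzinski, Curien and Petri \cite{BCP} on maps of unconstrained genus.

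Our approach owes most to two sources. Louf \cite{Lo} studied $U_{g,n}$ through a configuration model, and showed that this model has one face with probability of order $1/n$. Such a loss is too large for transferring limit laws, and we show that it disappears for events decided by a short exploration. The second source is the branching process approach to distances in random graphs \cite{HHM,FR,RW}; see also \cite{DKLP} for an approach through the core. In particular, Riordan and Wormald \cite{RW} obtained a limit law of the same type as $\log\Xi$ for the diameter of the barely supercritical Erd\H os--R\'enyi graph.

We write $a=(1\pm\eta)b$ for $|a-b|\le\eta b$, and whp for ``with probability tending to $1$''. The constant $C$ may change from line to line. It depends, as do implicit constants, only on the numbers $\ve$ and $\ell$ fixed below. Inequalities are asserted for large $g$.

\paragraph{Overview of the paper:} Section~\ref{sec:prelim} collects preliminary results, three of which are proved in the appendices. Section~\ref{sec:outline} explains the strategy. Section~\ref{sec:core} treats distances in the core, and Section~\ref{sec:dist} deduces Theorem~\ref{thm:main} unless $v=n^{o(1)}$. That case and Theorem~\ref{thm:few} are proved in Section~\ref{sec:few}.

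\section{Preliminaries}\label{sec:prelim}

Put
\[
\mu=e^\gamma,\qquad q=1/\mu,\qquad \rho=1-q,\qquad N=M\mu .
\]
After passing to a subsequence, either $\mu\ge g^{1-o(1)}$, which forces $v=n^{o(1)}$, or there is a fixed $\ve>0$ such that
\begin{equation}\label{eq:regime}
\mu\le gK^{-50},\qquad\text{where } K=g^\ve .
\end{equation}
We assume \eqref{eq:regime} everywhere except in Section~\ref{sec:few}. Set
\[
\eta=K^{-20},\qquad \Delta=\mu\log^3g,\qquad r_*=\lceil 30\gamma^{-1}\log g\rceil .
\]
By \eqref{eq:gamma},
\begin{equation}\label{eq:orders}
\rho\asymp\min(\gamma,1),\qquad M\asymp g\asymp n\rho^2,\qquad n-2g=Mq\gamma/\rho^3,\qquad \rho r_*\le C\log g .
\end{equation}

\subsection{The core and the configuration model}

The \textbf{core} of $U_{g,n}$ is what remains after leaves are deleted repeatedly. Let $c$ be its number of edges, and let $d_u\ge2$ be the degree in the core of a vertex $u$. Vertices with $d_u\ge3$, and their half-edges, are called \textbf{branching}. If there are $k$ branching vertices and $2m$ branching half-edges, then $m-k=2g-1$ and $m\le 6g$. There are $c-m$ vertices of degree $2$. The map is recovered by inserting a plane tree in each of the $2c$ corners of the core. The number of ordered forests with $j$ trees and $e$ edges is
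\[
\Phi(j,e)=\frac{j}{2e+j}\binom{2e+j}{e}.
\]

Number the branching vertices, then those of degree $2$, and choose a first half-edge at each vertex, all uniformly at random. The degree sequence $\mathbf d=(d_u)$ then determines the rotation $\sigma$ of the half-edges around the vertices. The edges form a \textbf{pairing} $\alpha$, that is, an involution without fixed points. The faces are the cycles of $\sigma\alpha$. Let $\P_0$ be the law of a uniform pairing (the \textbf{configuration model}), and put $\pi(\sigma)=\P_0(\sigma\alpha\text{ has one cycle})$.

\begin{prop}\label{prop:decomp}
The probability of a degree sequence $\mathbf d$ is proportional to
\[
\frac{(2c-1)!!\,\pi(\sigma)\,\Phi(2c,n-c)}{k!\,(c-m)!\,\prod_u d_u}.
\]
Given $\mathbf d$, the pairing has law $\P_0$ conditioned on having one face, and the forest is uniform and independent of the pairing.
\end{prop}

\begin{proof}
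A rooted map has $k!(c-m)!\prod_u d_u$ distinct labellings. A triple (degree sequence, pairing, forest) has $2n$ distinct rootings.
\end{proof}

The next estimate is proved in Appendix~\ref{app:face}.

\begin{lem}\label{lem:face}
Let $\sigma$ be any permutation of $2c$ points, of which $2m$ lie in cycles of length at least $3$ (here $m$ may be a half-integer). As $m\to\infty$, uniformly in $\sigma$,
\[
\pi(\sigma)\le(1+o(1))(mc)^{-1/2}.
\]
If $\sigma$ has no fixed point, and $c$ plus the number of its cycles is odd, then $\pi(\sigma)\sim(mc)^{-1/2}$.
\end{lem}

By Euler's formula the last assertion applies to the core. An \textbf{exploration} repeatedly selects an unpaired half-edge, as a function of what it has seen, and reveals its partner.

\begin{lem}\label{lem:transfer}
Fix $\mathbf d$. Consider an exploration that always stops after pairing $o(c)$ half-edges, of which $o(m)$ are branching. Uniformly over events $\mathcal E$ decided by its outcome,
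\[
\P(\mathcal E\mid\mathbf d)\le(1+o(1))\P_0(\mathcal E)\qquad\text{and}\qquad \P(\mathcal E\mid\mathbf d)=\P_0(\mathcal E)+o(1).
\]
\end{lem}

\begin{proof}
Fix an outcome. Under $\P_0$ the pairing $\alpha'$ of the remaining $2c-o(c)$ half-edges is uniform. The first return map of $\tau=\sigma\alpha$ to these half-edges is $\sigma'\alpha'$, where $\sigma'(x)$ is the first unpaired term of $\sigma x,\tau\sigma x,\tau^2\sigma x,\dots$. The permutation $\sigma'$ is determined by the outcome, and if $\tau$ has one cycle then so does $\sigma'\alpha'$.

If $x$ is branching and $x,\sigma x,\sigma^2x$ are unpaired, then the cycle of $x$ under $\sigma'$ has length at least $3$. There are $2m-o(m)$ such $x$. Hence, given the outcome, the probability of one face is at most $\pi(\sigma')\le(1+o(1))\pi(\sigma)$, by Lemma~\ref{lem:face}. Bayes' formula gives the first claim. Applying it to $\mathcal E$ and to its complement gives the second.
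\end{proof}

\subsection{Typical degree sequences}

For $0\le s\le1$ define
\begin{align*}
F(s)&=\sum_u d_us^{d_u-2}, & G(s)&=\sum_u d_u\sum_{j=0}^{d_u-3}s^j,\\
\bar F(s)&=\frac{Mq}{\rho(1-\rho s)}, & \bar G(s)&=\frac M{1-\rho s}.
\end{align*}
We say that $\mathbf d$ satisfies \textbf{condition (A)} if
\begin{enumerate}
\item $\max_u d_u\le\Delta$;
\item $n-c=(1\pm\eta)\,2nq/(1+q)$;
\item $F(s)=(1\pm\eta)\bar F(s)$ and $G(s)=(1\pm\eta)\bar G(s)$ for all $s\in[0,1]$.
\end{enumerate}

\begin{lem}\label{lem:A}
Condition (A) holds whp.
\end{lem}

The proof is in Appendix~\ref{app:A}. From here to the end of Section~\ref{sec:dist}, we fix $\mathbf d$ satisfying (A), and $\P$ denotes the law given $\mathbf d$. All estimates are uniform in $\mathbf d$. Evaluating $F(1)$, $G(0)$ and $G(1)$ gives
\begin{equation}\label{eq:sums}
2c=(1\pm\eta)M/\rho,\qquad 2m=(1\pm\eta)M,\qquad \sum_u d_u(d_u-2)=(1\pm\eta)N .
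\end{equation}
A single vertex contributes little to $F$ and $G$. Indeed $1-\rho s\le(1-s)+q$, so for $2\le d\le\Delta$,
\begin{equation}\label{eq:single}
ds^{d-2}\le\frac{2+\log^3g}{1-\rho s}\le\rho K^{-49}\bar F(s),\qquad
d\sum_{j=0}^{d-3}s^j\le\frac{\Delta(1+\log^3g)}{1-\rho s}\le K^{-49}\bar G(s).
\end{equation}
Finally, put $\Psi(\lambda)=\sum_ud_u(1+\lambda)^{-d_u}$. By (A), $\Psi(\lambda)=(1\pm\eta)M/\bigl(\rho(1+\lambda)(1+\mu\lambda)\bigr)$. For $\lambda>0$ this gives a formula that telescopes in $h$:
\begin{equation}\label{eq:tele}
\rho^2q^h\,\Psi(\lambda q^h)=(1\pm\eta)\frac{Mq}{\lambda}\left(\frac1{1+\lambda q^h}-\frac1{1+\lambda q^{h-1}}\right).
\end{equation}

\subsection{Estimates on random forests}

Let $\mathcal T$ be a Galton--Watson tree whose offspring law is geometric on $\{0,1,\dots\}$ with mean $\hat q=(n-c)/(n+c)$. Its expected number of edges is $(n-c)/(2c)$. By (A), $\hat q=(1+O(\eta))q$ and $1-\hat q=(1+O(\eta))\rho$. Hence $\hat q=(1+O(\eta\rho))q$, and $\hat q^h\sim q^h$ uniformly for $h\le r_*+2$. Iterating the offspring generating function gives the classical law of the height $H$ of $\mathcal T$:
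\begin{equation}\label{eq:height}
\P(H=h)=\frac{(1-\hat q)^2\,\hat q^h}{(1-\hat q^{h+1})(1-\hat q^{h+2})}.
\end{equation}
Call a tree \textbf{small} if it has at most $e_*=\rho^{-2}\log^2g$ edges. Appendix~\ref{app:forest} proves the following.

\begin{lem}\label{lem:forest}
\begin{enumerate}
\item Fix $j$. The probability that $j$ given distinct corners carry given small trees $\tau_1,\dots,\tau_j$ is $(1+o(1))\prod_i\P(\mathcal T=\tau_i)$, uniformly.
\item Small trees account for a fraction $1-o(1)$ of the expected number of edges of $\mathcal T$.
\item Whp every tree of the forest is small and has height at most $r_*$.
\end{enumerate}
\end{lem}

\section{Proof outline}\label{sec:outline}

Condition (A) says that the core, seen from a vertex $u$, resembles a branching process with $d_u$ ancestors and offspring law $(q\rho^{j-1})_{j\ge1}$. This is a Yule process observed at multiples of $\gamma$. Generation $r$ therefore has about $W\mu^r$ members, where $W$ has the Gamma law of shape $d_u$. Two vertices with weights $W,W'$ are joined by about $WW'\mu^t/N$ paths of length at most $t$. They should be at distance more than $t$ with probability $\exp(-WW'\mu^t/N)$.

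A vertex at depth $h$ in a tree attached to $u$ behaves like a vertex of weight $Wq^h$. For a uniform vertex of the map, this weight has approximately the law of $\mu^{\Theta_1}E_1$. The smallest weights are found at the tops of tall trees. After multiplication by $Mq$ they form a Poisson process of rate $1$, and the diameter is attained between two of them. Each of its endpoints adds about $\gamma^{-1}\log M$ to the typical distance, which explains the factor $3$.

We make this precise with two explorations. The first grows a ball around each vertex until $K$ half-edges leave it, which fixes the weight. The second connects the balls, and its growth is almost deterministic. Both are short enough for Lemma~\ref{lem:transfer}.

\section{Distances in the core}\label{sec:core}

\begin{thm}\label{thm:core}
\begin{enumerate}
\item Fix $\ell\ge2$. Let $u_1,\dots,u_\ell$ be distinct core vertices, and let $W_1,\dots,W_\ell$ be independent, with $\E e^{-\lambda W_i}=(1+\lambda)^{-d_{u_i}}$. Uniformly in the vertices and in $t_{ij}\in\mathbb Z\cup\{-\infty\}$,
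\[
\P\bigl(\dist(u_i,u_j)>t_{ij}\text{ for all }i<j\bigr)=\E\exp\Bigl(-\sum_{i<j}W_iW_j\mu^{t_{ij}}/N\Bigr)+o(1).
\]
\item For any core vertices $u,w$ and any $t\in\mathbb Z$, with $y=d_ud_w\mu^t/N$,
\[
\P(\dist(u,w)>t)\le C\bigl(y^{-3/2}+K^{-45}y^{\ve-1}+g^{-10}\bigr).
\]
\end{enumerate}
\end{thm}

We call $u_1,\dots,u_\ell$ the \textbf{sources}. The three lemmas of this section concern $\P_0$.

\paragraph{Exploration process I.}
\begin{enumerate}
\item \textbf{Starting rule:} Each source forms its own \textbf{cluster}. The clusters are grown one after another.
\item \textbf{Growth rule:} Generation $r$ of the current cluster is its set of unpaired half-edges after $r$ rounds. Its size is $Z_r$, so $Z_0=d_{u_i}$. In round $r+1$ we pair the members of generation $r$ one at a time. A step is a \textbf{collision} if the partner lies in the same cluster, and a \textbf{contact} if it lies in another cluster. Both kinds of step are \textbf{bad}. At any other step the vertex of the partner joins the cluster.
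\item \textbf{Threshold rule:} The cluster of $u_i$ is complete at the first $r=R_i$ with $Z_r\ge K$. We abort if $Z_r=0$ (\textbf{extinction}), if $0<Z_{r_*}<K$, or as soon as more than $K^2$ branching vertices have joined the cluster. A contact in round $r+1$ of cluster $i$ ends the whole process, without counting as an abort. In that case we set, by convention, $R_i=r+1$ and $Z_{R_i}=\lfloor K\Delta\rfloor$, and $R_j=0$ for $j>i$.
\end{enumerate}
Unless we abort, put $a_i=Z_{R_i}\le K\Delta$ and $\hW_i=a_i\mu^{-R_i}$. On an abort the value of $\hW_i$ is immaterial.

\begin{lem}\label{lem:I}
\begin{enumerate}
\item A bad step occurs with probability $o(1)$. An abort other than extinction has probability $O(g^{-10})$.
\item Given any complete clusters of $u_1,\dots,u_{i-1}$, the conditional expectation of $e^{-\lambda\hW_i}$ is $(1+\lambda)^{-d_{u_i}}+o(1)$, uniformly in $\lambda\ge0$.
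\item For $\ell=2$,
\begin{align*}
\E_0\bigl[(\hW_1\hW_2)^{-3/2};\text{ no abort, no bad step}\bigr]&\le C(d_{u_1}d_{u_2})^{-3/2},\\
\E_0\bigl[(\hW_1\hW_2)^{\ve-1};\text{ no abort, some bad step}\bigr]&\le CK^{-45}(d_{u_1}d_{u_2})^{\ve-1}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
We consider one cluster, given the earlier ones. It takes at most $Kr_*=o(c)$ steps. Each step is bad with conditional probability at most $CK\Delta/c$, and $K^2\Delta r_*/c\to0$. Each step finds a branching vertex with conditional probability at most $2m/c\le C\rho$. Since $K\rho r_*\le CK\log g$, Chernoff's bound shows that more than $K^2$ are found with probability $O(g^{-10})$.

\emph{One round.} Let $F_0,G_0$ be the sums $F,G$ restricted to the vertices that are currently in no cluster. By \eqref{eq:single} and the threshold rule, $G_0/F_0=(1\pm5\eta)(\mu-1)$ on $[0,1]$. Condition on the past and on the current step not being bad, and let $D+1$ be the degree of the new vertex. Put $s=1/(1+\lambda)$. Since $F_0(1)=F_0(s)+(1-s)G_0(s)$,
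\[
\E_0 s^D=\frac{sF_0(s)}{F_0(1)}=\frac1{1+\lambda\bigl(1+G_0(s)/F_0(s)\bigr)}.
\]
Put $\mu_\pm=\mu\pm5\eta(\mu-1)$, so that $\mu_\pm^r\sim\mu^r$ uniformly for $r\le r_*$. Call a round \textbf{clean} if it is finished without a bad step. In a clean round $Z_{r+1}$ is the sum of the $Z_r$ values of $D$. So, conditionally on the first $r$ rounds,
\begin{equation}\label{eq:round}
(1+\mu_+\lambda)^{-Z_r}-\P_0(\text{not clean})\le\E_0\bigl[(1+\lambda)^{-Z_{r+1}};\text{ clean}\bigr]\le(1+\mu_-\lambda)^{-Z_r}.
\end{equation}
For $\kappa\in\{3/2,1-\ve\}$ and integers $z>\kappa$, let
\[
\varphi_\kappa(z)=\frac1{\Gamma(\kappa)}\int_0^\infty(1+\lambda)^{-z}\lambda^{\kappa-1}\,d\lambda=\frac{\Gamma(z-\kappa)}{\Gamma(z)}\asymp z^{-\kappa}.
\]
Integrating \eqref{eq:round} gives
\begin{equation}\label{eq:phi}
\E_0[\varphi_\kappa(Z_{r+1});\text{ clean}]\le\mu_-^{-\kappa}\varphi_\kappa(Z_r).
\end{equation}
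While all rounds are clean we have $Z_r\ge2$. Optional stopping with $\kappa=3/2$, for the second cluster and then the first, proves the first bound of (iii).

\emph{Rounds with a bad step.} Take $\kappa=1-\ve$ and $Y_r=\mu_-^{\kappa r}\varphi_\kappa(Z_r)$. Set $Y_r=0$ upon extinction, or upon an abort caused by too many branching vertices. Suppose a round ends without contact and with $1\le Z_{r+1}\le z$. A step removes at most two unpaired half-edges, so the cluster had at most $z+2K$ of them throughout the round. The probability that such a round contains a collision is therefore at most $K(z+2K)/c\le3K^2z/c$. A contact has probability at most $CK^2\Delta/c$. Summing over dyadic $z\le2K\Delta$, and using $Z_r<K$, we get
\[
\E_0[Y_{r+1};\text{ not clean}]\le C\mu_-^{\kappa(r+1)}\frac{K^2(K\Delta)^{\ve}}c\le\frac{K^4\mu}{c}\,Y_r .
\]
With \eqref{eq:phi} this gives $\E_0[Y_{r+1}]\le(1+K^4\mu/c)Y_r$, again conditionally on the first $r$ rounds. Now $r_*K^4\mu/c\le K^{-45}$. Hence the final value $Y$ of the sequence satisfies
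\[
\E_0Y\le2Y_0,\qquad \E_0[Y;\text{ some bad step in this cluster}]\le 4K^{-45}Y_0 .
\]
Applying these bounds to the two clusters in turn proves the second bound of (iii). If $0<Z_{r_*}<K$ then $Y\ge g^{20}$, so Markov's inequality completes the proof of (i).

\emph{Proof of (ii).} Extinction needs a bad step. So whp the cluster is completed by clean rounds. Optional stopping in \eqref{eq:round} gives
\[
\E_0(1+\lambda\mu_-^{-R_i})^{-a_i}-o(1)\le(1+\lambda)^{-d_{u_i}}\le\E_0(1+\lambda\mu_+^{-R_i})^{-a_i}+o(1).
\]
Both expectations equal $\E_0e^{-\lambda\hW_i}+o(1)$ uniformly in $\lambda$, because $\mu_\pm^{R_i}\sim\mu^{R_i}$, $a_i\ge K$, and $\sup_{x\ge0}|(1+x/a)^{-a}-e^{-x}|\to0$ as $a\to\infty$.
\end{proof}

Suppose now that all clusters are complete, with no contact. They are disjoint balls of radii $R_i$. Let $A_i$ be the last generation of cluster $i$, so $|A_i|=a_i\ge K$. Put $s_*=\lfloor cK^{-1/2}\rfloor$.

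\paragraph{Exploration process II.} For $i=1,\dots,\ell-1$ in turn, run the following breadth first search.
\begin{enumerate}
\item \textbf{Starting rule:} Place the unpaired members of $A_i$ in a new queue, with \textbf{level} $0$. A vertex is \textbf{available} if it is in no cluster and has not been visited by the current search.
\item \textbf{Growth rule:} Remove the head of the queue, of level $h$ say, and reveal its partner. Remove the partner too if it is in the queue. If the vertex of the partner is available, visit it and append its unpaired half-edges with level $h+1$. Once at least $2s_*$ half-edges have entered the queue, it is \textbf{closed} and no more vertices are visited.
\item \textbf{Threshold rule:} The search ends after $s_*$ steps, or when the queue is empty. Let $p$ count the branching half-edges that are paired, lie in a cluster, or have entered some queue. We abort if $p>gK^{-1/4}$, or if for some $j$ more than $K^{-1/4}a_j$ partners have been found in $A_j$.
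\end{enumerate}
Together, the two processes satisfy the hypothesis of Lemma~\ref{lem:transfer}. Let $S_i(h)$ be the number of steps of search $i$ whose head has level less than $h$.

\begin{lem}\label{lem:growth}
Given the clusters, with probability $1-O(g^{-10})$ there is no abort and, uniformly in $i$ and $h\ge0$,
\[
S_i(h)=(1+o(1))\min\Bigl(s_*,\ a_i\frac{\mu^h-1}{\mu-1}\Bigr).
\]
\end{lem}

\begin{proof}
\emph{Aborts.} A step finds a partner in $A_j$ with probability at most $a_j/c$, so Chernoff's bound rules out the second kind of abort. If $\mu\ge2$, then $c\asymp g$ and deterministically $p\le C(s_*+K^2\Delta)\le CgK^{-1/2}$. If $\mu<2$, Chernoff's bound shows that at most $C\rho s_*\le CgK^{-1/2}$ steps find a branching partner. Then $p\le C\Delta gK^{-1/2}<gK^{-1/4}$. The exceptional probabilities are $O(g^{-10})$.

\emph{Drift.} Fix a search and put $\delta=K^{-1/5}$. Let $1+\xi_j$ be the number of half-edges appended at step $j$. Once the queue is closed or the search has stopped, set $\xi_j=\mu-1$ instead. Before that time, suppose the partner is at a vertex $w$ that had $d'_w$ unpaired half-edges. Then $\xi_j=d'_w-2$ if $w$ is available, and $\xi_j=-1$ otherwise.

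We compare the sum of these values over all possible partners with $\sum_wd_w(d_w-2)$. Branching vertices account for a difference $O(\Delta p)$. A vertex of degree $2$ matters only if exactly one of its half-edges is paired, and then it contributes $-1$. There are at most $p$ such vertices. Indeed, every revealed edge is joined to a cluster by revealed edges, and every cluster contains a branching vertex. So the revealed path from such a vertex leads to a paired branching half-edge, and distinct vertices lead to distinct half-edges. By \eqref{eq:sums}, given the past,
\[
\E_0\xi_j=\frac{(1\pm\eta)N+O(\Delta p)}{2c-O(s_*)}=(1+O(\delta))(\mu-1).
\]
The same count shows that the queue has at most $2p$ members, and that $\xi_j=-1$ with probability at most $(2m+p)/c\le C\rho$. As $\rho\le\mu-1$, it follows that $\E_0\xi_j^2\le\Delta\,\E_0|\xi_j|\le C\Delta(\mu-1)$.

\emph{Concentration.} Let $a\sim a_i$ be the initial length of the queue. Put $B(j)=j+\xi_1+\dots+\xi_j$, and let $L(j)$ count the first $j$ steps whose partner was in the queue. With probability $1-O(g^{-10})$,
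\begin{equation}\label{eq:conc}
|B(j)-\mu j|\le C\delta\bigl(a+(\mu-1)j\bigr)\quad(j\ge a/2),\qquad L(j)\le\delta(a+\rho j)\quad(j\ge0).
\end{equation}
For the first bound we use Freedman's inequality \cite{Fr}: a martingale started at $0$, with increments bounded by $b$ and total conditional variance at most $V$, leaves $[-y,y]$ with probability at most $2\exp(-y^2/(2V+2by))$. Apply it on each dyadic range $[x,2x]$ of $a+(\mu-1)j$. The failure probability is at most $2\exp(-\delta^2x/(C\Delta))$, and $x\ge\mu K/4$. For the second bound, each step has conditional probability at most $2p/c\le C\rho K^{-1/4}$ of being counted, and we use Chernoff's bound on dyadic ranges of $a+\rho j$.

\emph{Levels.} Write $S_h=S_i(h)$ and $x_h=a+(\mu-1)S_h$. Note that $S_0=0$ and $S_1\ge a/2$. By \eqref{eq:conc}, $a+B(S_h)=S_h+(1+O(\delta))x_h$. Suppose $S_h<s_*$.

If the queue is still open after step $S_h$, exactly $a+B(S_h)$ half-edges receive a level at most $h$. So $S_{h+1}\le a+B(S_h)$. Unless $S_{h+1}=s_*$, each of them leaves the queue as a head or as a partner, and at most $L(S_{h+1})\le C\delta x_h$ leave as partners. If instead the queue is closed by step $S_h$, then $a+B(S_h)\ge2s_*$ and $S_{h+1}=s_*$. In both cases
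\[
S_{h+1}=\min\bigl(s_*,\ S_h+(1+O(\delta))x_h\bigr).
\]
Until $s_*$ is reached, this gives $x_{h+1}=\mu(1+O(\delta\rho))x_h$. Since $\delta\rho r_*\to0$, we get $x_h\sim a\mu^h$, and $s_*$ is reached before $h=r_*$. Summing over $h$ proves the lemma.
\end{proof}

For $i<j$, let $T_{ij}$ be the first step of search $i$ whose partner is in $A_j$. If the head at this step has level $h$, put $\widetilde D_{ij}=R_i+R_j+h+1$. Put $\widetilde D_{ij}=\infty$ if there is no such step, or if there was a contact or an abort. Always $\dist(u_i,u_j)\le\widetilde D_{ij}$.

For $\ell=2$, equality holds whenever $\widetilde D_{12}$ is finite. Indeed, the search finds a shortest path from $A_1$ to $A_2$ outside the two balls, and closing the queue does not affect its first $s_*$ heads.

\begin{lem}\label{lem:hit}
Given complete clusters with no contact, uniformly in the thresholds,
\begin{align*}
\P_0(\widetilde D_{ij}>t_{ij}\text{ for all }i<j)&=\exp\Bigl(-\sum_{i<j}\hW_i\hW_j\mu^{t_{ij}}/N\Bigr)+o(1),\\
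\P_0(\widetilde D_{12}>t)&\le2\exp\bigl(-\hW_1\hW_2\mu^t/(2N)\bigr)+O(g^{-10}).
\end{align*}
\end{lem}

\begin{proof}
Before an abort, each step of search $i$ finds a partner in $A_j$, for $j>i$, with conditional probability $(1+o(1))a_j/(2c)=o(1)$. Hence, for deterministic $0\le\tau_{ij}\le s_*$,
\[
\P_0(T_{ij}>\tau_{ij}\text{ for all }i<j)=\exp\Bigl(-(1+o(1))\sum_{i<j}\frac{\tau_{ij}a_j}{2c}+o(1)\Bigr)+O(g^{-10}).
\]
Without an abort, $\widetilde D_{ij}>t$ means $T_{ij}>S_i(h)$ with $h=\max(0,t-R_i-R_j)$. Lemma~\ref{lem:growth} places $S_i(h)$ between two deterministic values whose ratio tends to $1$. We have $2c(\mu-1)\sim N$ and $a_ia_j/N\le(K\Delta)^2/N\to0$, so
\[
\frac{a_ia_j(\mu^h-1)}{2c(\mu-1)}=(1+o(1))\frac{\hW_i\hW_j\mu^t}N+o(1).
\]
Also $s_*a_j/(2c)\ge K^{1/2}/3$, so the truncation at $s_*$ changes the probability by $O(g^{-10})$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
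Average the first formula of Lemma~\ref{lem:hit} over process I. The exponent is affine in each $\hW_i$. By Lemma~\ref{lem:I}(ii) we may therefore replace $\hW_\ell$ by $W_\ell$, then $\hW_{\ell-1}$ by $W_{\ell-1}$, and so on, with total error $o(1)$. By Lemma~\ref{lem:transfer}, part (i) holds with $\widetilde D_{ij}$ in place of $\dist(u_i,u_j)$.

In particular $\widetilde D_{12}$ is finite whp, which proves (i) for $\ell=2$. For general $\ell$, the event $\{\dist(u_i,u_j)>t_{ij}\}$ is contained in $\{\widetilde D_{ij}>t_{ij}\}$. We have just shown that the two probabilities differ by $o(1)$. So the events coincide whp, and (i) follows.

Part (ii) is trivial for $u=w$, since $t<0$ implies $y\le1$. Otherwise take $u,w$ as the two sources. Extinction is impossible under $\P$, because the core is connected. So $\dist(u,w)>t$ implies one of the following: process I aborts for another reason; there is a contact and $R_1+R_2>t$; or both clusters are completed without contact and $\widetilde D_{12}>t$. In the second case $\hW_1\hW_2\mu^t/N\le(K\Delta)^2/N\le1$. Lemmas~\ref{lem:transfer}, \ref{lem:I}(i) and \ref{lem:hit} now give
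\[
\P(\dist(u,w)>t)\le C\,\E_0\bigl[e^{-\hW_1\hW_2\mu^t/(2N)};\text{ process I does not abort}\bigr]+Cg^{-10}.
\]
Use $e^{-x}\le Cx^{-3/2}$ if there is no bad step and $e^{-x}\le Cx^{\ve-1}$ otherwise, and apply Lemma~\ref{lem:I}(iii).
\end{proof}

\section{Typical distance and diameter}\label{sec:dist}

\subsection{Typical distance}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) under \eqref{eq:regime}]
Let $w_i$ be the core vertex nearest to $V_i$, and let $h_i=\dist(V_i,w_i)$. Define a probability measure $\nu$ by
\[
\nu(w,0)=1/v,\qquad \nu(w,h)=d_w\hat q^h/v\quad(h\ge1).
\]
Since $v\ge n-c\asymp gq/\rho^2$, each vertex $w$ has total mass at most $C(1+\Delta q/\rho)/v=o(1)$. The tree $\mathcal T$ has on average $\hat q^h$ vertices at depth $h$. Restricting to small trees and to $w_1\ne w_2$, Lemma~\ref{lem:forest}(i) and (ii) show that the law of $((w_1,h_1),(w_2,h_2))$ is within $o(1)$ of $\nu\otimes\nu$ in total variation.

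If $w_1\ne w_2$, then $\dist(V_1,V_2)=h_1+h_2+\dist(w_1,w_2)$. The forest is independent of the pairing, so Theorem~\ref{thm:core}(i) gives, uniformly in $t\in\mathbb Z$,
\begin{equation}\label{eq:two}
\P(\dist(V_1,V_2)>t)=\E\exp(-X_1X_2\mu^t/N)+o(1).
\end{equation}
Here $X_1,X_2$ are independent copies of $Wq^h$, where $(w,h)$ has law $\nu$ and $W$ is Gamma of shape $d_w$.

Let $s=1/(1+\lambda)$. By (A) and \eqref{eq:tele},
\begin{align*}
\sum_ws^{d_w}=\int_0^sxF(x)\,dx&=(1\pm\eta)\Bigl(\frac{Mq}{\rho^3}\log\frac{1+\lambda}{q+\lambda}-\frac{Mq}{\rho^2}s\Bigr),\\
\sum_{h\ge1}q^h\Psi(\lambda q^h)&=(1\pm\eta)\frac{Mq}{\rho^2}s .
\end{align*}
Moreover $2c\sum_{h\ge1}|\hat q^h-q^h|=O(\eta v)$, and $v\sim Mq\gamma/\rho^3$ by \eqref{eq:orders}. Hence, uniformly in $\lambda\ge0$,
\[
\E e^{-\lambda X_1}=\frac1\gamma\log\frac{1+\lambda}{q+\lambda}+o(1)=\int_0^1\frac{dx}{1+\lambda\mu^x}+o(1)=\E e^{-\lambda\mu^{\Theta_1}E_1}+o(1).
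\]
Replace $X_1$ and then $X_2$ in \eqref{eq:two} accordingly. The right side becomes
\[
\P\bigl(E_0>E_1E_2\mu^{t-1+\Theta_1+\Theta_2}/M\bigr)+o(1).
\]
This is the claim, because $1-\Theta_1$ is uniform on $[0,1]$.
\end{proof}

\subsection{Diameter}

Put $h_0=\lfloor1/\gamma\rfloor$. For a corner $i$ of the core, let $u_i$ be its vertex, $d_i=d_{u_i}$, and $H_i$ the height of its tree. The corner is \textbf{tall} if its tree is small and $h_0\le H_i\le r_*$. Give each corner an independent Gamma variable $W_i$ of shape $d_i$, and define
\[
y_i=Mq^{H_i+1}d_i,\qquad X_i=Mq^{H_i+1}W_i .
\]

\begin{lem}\label{lem:tall}
\begin{enumerate}
\item For all $y>0$, the expected number of tall corners with $y_i\le y$ is at most $C\min(y,M)$. For fixed $y$, whp these corners lie at distinct vertices.
\item The points $X_i$ of the tall corners converge to a Poisson process of rate $1$ on $[0,\infty)$. For each $\lambda>0$, $\E\sum_{i\text{ tall}}e^{-\lambda X_i}\to1/\lambda$.
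\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:height} and Lemma~\ref{lem:forest}(i), a corner is tall with height $h$ with probability at most $C\rho^2q^h$. So on average there are at most $Cc\rho\le CM$ tall corners. Put $\lambda=Mq/y$. If $y_i\le y$, then $(1+\lambda q^{H_i})^{-d_i}\ge1/e$. The expectation in (i) is thus at most $C\sum_h\rho^2q^h\Psi(\lambda q^h)\le Cy$, by \eqref{eq:tele}.

Summing over the relevant $h$ also gives
\begin{equation}\label{eq:onecorner}
\P(i\text{ is tall},\ y_i\le y)\le\frac{Cy\mu}{Md_i}.
\end{equation}
By Lemma~\ref{lem:forest}(i), the expected number of pairs of such corners at a common vertex is at most $Cy\cdot y\mu/M\to0$. This proves (i).

For (ii), the expected number of non-small trees among $2c$ copies of $\mathcal T$ is $o(1)$, by \eqref{eq:size}. Therefore
\[
\E\sum_{i\text{ tall}}e^{-\lambda X_i}=(1+o(1))\sum_{h=h_0}^{r_*}\P(H=h)\,\Psi(\lambda Mq^{h+1})+o(1).
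\]
Let $h_1$ be the least $h\ge0$ with $q^{h+1}<M^{-1/2}$. Then $h_1\ge h_0$ and $Mq^{h_1}\ge\sqrt M$. By \eqref{eq:tele}, the terms with $h<h_1$ contribute $o(1)$. For the others $\P(H=h)\sim\rho^2q^h$, and they sum to
\[
\frac{1+o(1)}\lambda\left(\frac1{1+\lambda Mq^{r_*+1}}-\frac1{1+\lambda Mq^{h_1}}\right)\to\frac1\lambda .
\]
So the mean measure of the points converges to Lebesgue measure. By \eqref{eq:onecorner} and $\E W_i^{-1}\le1$, one corner gives mass at most $CB\mu/M=o(1)$ to $[0,B]$. Lemma~\ref{lem:forest}(i) now shows that each factorial moment measure converges to a power of Lebesgue measure. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii) under \eqref{eq:regime}]
Let $t=t(n)$ be any sequence of integers, and put $x=\mu^{t+1}/M^3$. Along a subsequence, $x\to x_0\in[0,\infty]$. We must show that $\P(\diam(U_{g,n})\le t)\to\P(\Xi\le x_0)$.

\emph{Step 1: possible endpoints.} If $h_0=0$, whp all corners are tall, and we let $I$ be the set of tall corners. If $h_0\ge1$, we add to $I$ a \textbf{net}. It consists of all branching vertices and the first $\lceil gK\rceil$ vertices of degree $2$, or all of them if there are fewer. For an element $i$ of the net, let $u_i$ be the vertex itself, put $H_i=2h_0$, and define $d_i,y_i$ as before. The net has $O(gK)$ elements, each with $y_i\ge M/C$.

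Whp every core vertex is within distance $h_0$ of the net. To see this, cut each maximal path of degree $2$ vertices into blocks of $h_0$ vertices, with a shorter remainder at one end. As $c\asymp gh_0$, there are $O(g)$ blocks. The numbering of the vertices is uniform, so a given block misses the net with probability at most $e^{-K/C}$.

By Lemma~\ref{lem:forest}(iii), whp every vertex of the map is thus within distance $H_i$ of $u_i$ for some $i\in I$. With $D_{ij}=H_i+H_j+\dist(u_i,u_j)$, we obtain whp
\begin{equation}\label{eq:sandwich}
\max_{i\ne j\text{ tall}}D_{ij}\le\diam(U_{g,n})\le\max_{i,j\in I}D_{ij}.
\end{equation}

\emph{Step 2: the main pairs.} For fixed $A$, let $J_A$ be the set of tall corners with $y_i\le A$. For a set $J$ of tall corners put
\[
\Pi(J)=\prod_{i,j\in J,\ i<j}\bigl(1-e^{-xX_iX_j}\bigr).
\]
Note that $W_iW_j\mu^{t-H_i-H_j}/N=xX_iX_j$. By Lemma~\ref{lem:tall}(i), $|J_A|$ is tight and its corners are whp at distinct vertices. Condition on the forest and apply Theorem~\ref{thm:core}(i) with inclusion--exclusion. This gives
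\begin{equation}\label{eq:mainpairs}
\P(D_{ij}\le t\text{ for all distinct }i,j\in J_A)=\E\,\Pi(J_A)+o(1).
\end{equation}

Let $J'_B$ be the set of tall corners with $X_i\le B$. By Lemma~\ref{lem:tall}(ii) and \eqref{eq:Xi},
\begin{equation}\label{eq:limit}
\lim_{B\to\infty}\lim_{n\to\infty}\E\,\Pi(J'_B)=\P(\Xi\le x_0).
\end{equation}
Lemma~\ref{lem:tall}(i) gives $\E\sum_{i\text{ tall},\,y_i>A}y_i^{-3/2}\le CA^{-1/2}$. Also $\E(d_i/W_i)^{3/2}\le C$, since $d_i\ge2$. By Markov's inequality,
\begin{equation}\label{eq:contain}
\P(J'_B\not\subseteq J_A)\le CB^{3/2}A^{-1/2}.
\end{equation}
The product $\Pi(J)$ decreases as $J$ grows. Letting $n$, then $A$, then $B$ tend to infinity in \eqref{eq:sandwich}--\eqref{eq:contain}, we get $\limsup\P(\diam(U_{g,n})\le t)\le\P(\Xi\le x_0)$. This settles the case $x_0=0$, so assume $x_0>0$.

Fix $\delta>0$, and suppose that $J'_B\subseteq J_A$ and that all tall corners have $X_i\ge\delta$. Then $X_iX_j\ge\delta(X_i+X_j)/2$, and so
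\[
0\le\Pi(J'_B)-\Pi(J_A)\le e^{-x\delta B/4}\Bigl(\sum_{i\text{ tall}}e^{-x\delta X_i/4}\Bigr)^2 .
\]
By Lemma~\ref{lem:tall}(ii) the last sum is tight, and the condition on the $X_i$ fails with probability at most $\delta+o(1)$. Hence
\begin{equation}\label{eq:PiA}
\lim_{A\to\infty}\limsup_{n\to\infty}\bigl|\E\,\Pi(J_A)-\P(\Xi\le x_0)\bigr|=0 .
\end{equation}

\emph{Step 3: the other pairs.} Whp $y_i\ge1/\log g$ for all $i\in I$. Then $\mu^{H_i}\le M\log^4g$, so $\mu^{2H_i}<xM^3=\mu^{t+1}$, which means $D_{ii}\le t$.

Next, $d_id_j\mu^{t-H_i-H_j}/N=xy_iy_j$. By Theorem~\ref{thm:core}(ii), given the forest, the probability that $D_{ij}>t$ for some $i\in I$ and $j\in I\setminus J_A$ is at most
\[
Cx^{-3/2}\sum_{i\in I}y_i^{-3/2}\sum_{j\in I\setminus J_A}y_j^{-3/2}
+CK^{-45}x^{\ve-1}\Bigl(\sum_{i\in I}y_i^{\ve-1}\Bigr)^2+C|I|^2g^{-10}.
\]
We use Lemma~\ref{lem:tall}(i) and the bounds on the net. The first sum is tight. The second has mean at most $CA^{-1/2}+o(1)$. The third has mean at most $CK^2$, and $\E|I|\le CgK$. So the whole expression tends to $0$ in probability as $n\to\infty$ and then $A\to\infty$. Together with \eqref{eq:sandwich}, \eqref{eq:mainpairs} and \eqref{eq:PiA}, this completes the proof.
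\end{proof}

\section{Maps with few vertices}\label{sec:few}

In this section $v=n^{o(1)}$. For $v\ge2$, \eqref{eq:gamma} gives $\gamma\sim\log n$, $M\sim2n$ and $\mu\sim2n\gamma/(v-1)$. The right side of Theorem~\ref{thm:main}(i) is then asymptotically uniform on $\{1,2\}$. If $v/\log n\to\infty$, then $\mu=o(M)$, and the right side of Theorem~\ref{thm:main}(ii) equals $3$ whp. We verify these values using a consequence of the bijection of Chapuy, F\'eray and Fusy \cite{CFF}.

\begin{prop}[{\cite[Proposition 2.2]{Ray}}]\label{prop:marked}
Choose odd positive integers $\lambda_1,\dots,\lambda_v$ with sum $n+1$, with probability proportional to $\prod_i\lambda_i^{-1}$. Partition the vertices of an independent uniform plane tree with $n$ edges uniformly into classes of these sizes. Merging each class into one vertex gives a graph distributed as the graph of $U_{g,n}$.
\end{prop}

We need standard facts about the tree. The proportion of vertices whose descendants form a given plane tree with $e$ edges tends to $2^{-2e-1}$ in probability \cite{Al}. Taking $e=1$, whp there are $n/10$ disjoint edges. A fixed number of uniform vertices have asymptotically independent degrees with law $(2^{-d})_{d\ge1}$, and whp their mutual distances exceed $2$.

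Given the sizes, and a tree with $n/10$ disjoint edges, two classes of sizes $a,b$ satisfy
\begin{equation}\label{eq:adj}
\P(\text{adjacent})\le2ab/n,\qquad \P(\text{not adjacent})\le Cn/(ab).
\end{equation}
The first is a union bound. For the second, orient the disjoint edges. Each goes from the first class to the second with probability $p=ab/(n(n+1))$, and any two do so with probability at most $(1+C/n)p^2$. Chebyshev's inequality gives the bound.

\begin{lem}\label{lem:sizes}
Suppose $v\to\infty$ and $v=n^{o(1)}$. For odd $j$,
\[
\P(\lambda_1=j)\sim\frac2{j\log n}\quad\text{uniformly for }j\le \frac n{v^2},\qquad \P(\lambda_1=j)\le\frac C{j\log n}\quad\text{for }j\le \frac n2 .
\]
The size $\lambda^*$ of the class of a given tree vertex satisfies $\P(\lambda^*>xn)=(1-x)^{(1+o(1))v/\log n}$ for fixed $x\in(0,1)$.
\end{lem}

\begin{proof}
Let $z_v(r)$ be the coefficient of $s^r$ in $(\operatorname{artanh}s)^v$. This is the total weight of the $v$-tuples with sum $r$. Put $y_v(r)=rz_v(r)$. Differentiation gives $y_v(r)-y_v(r-2)=vz_{v-1}(r-1)$, that is,
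\begin{equation}\label{eq:rec}
\frac{y_v(r-2)}{y_v(r)}=1-\frac vr\,w_v(r),\qquad w_v(r)=\frac{z_{v-1}(r-1)}{z_v(r)}.
\end{equation}
Here $w_v(r)\in[0,1]$, as it is the probability that $\lambda_1=1$ when the sum is $r$. With $r=n+1$,
\[
\P(\lambda_1=j)=\frac{w_v(r)}j\cdot\frac{z_{v-1}(r-j)}{z_{v-1}(r-1)}.
\]
By \eqref{eq:rec}, the last ratio is $1+o(1)$ for $j\le n/v^2$, and at most $2$ for $j\le n/2$. By symmetry $\P(\lambda_1>n/2)\le2/v$. Summing over $j$ gives $w_v(r)\sim2/\log r$, which proves the first two claims.

Next, $\P(\lambda^*=j)=vz_{v-1}(r-j)/y_v(r)$, and this telescopes to $\P(\lambda^*>2i)=y_v(r-2i)/y_v(r)$. The estimate for $w_v$ holds uniformly for arguments between $(1-x)n/2$ and $n+1$. Inserting it in \eqref{eq:rec} and multiplying gives the last claim.
\end{proof}

Given one class, the others follow the same model with one class fewer. So the lemma can be iterated. In particular, any fixed number of the variables $\log\lambda_i/\log n$ converge to independent uniform variables on $[0,1]$.

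\begin{proof}[Proof of Theorem~\ref{thm:main} when $v=n^{o(1)}$]
By symmetry we may take $V_1,V_2$ to be the first two classes. By \eqref{eq:adj} they are adjacent with probability tending to $1/2$. The largest class has size at least $n/v$, so whp both are adjacent to it. This proves (i).

Call a class large if its size is at least $n^{2/3}$. By \eqref{eq:adj} and a union bound, whp all large classes are pairwise adjacent. In each other class choose a uniform member and one of its neighbours in the tree. That neighbour lies outside the large classes with probability at most $vn^{-1/3}$. As $v^2n^{-1/3}\to0$, whp the diameter is at most $3$. This argument uses only $v=n^{o(1)}$.

Suppose $v/\log n\to\infty$. By Lemma~\ref{lem:sizes}, the number of classes of size $1$ has mean $\sim2v/\log n$ and second factorial moment $\sim(2v/\log n)^2$. So it tends to infinity in probability. Also $\lambda^*/n\to0$, and hence $\sum_i\lambda_i^2/n^2\to0$, in probability. Take $j$ classes of size $1$, with $j$ fixed. Whp no two of them are adjacent, and their parents in the tree lie in distinct classes. With probability tending to $1-(j+1)2^{-j}$, at least two of them are leaves, and these are then at distance at least $3$. Letting $j\to\infty$ proves (ii).
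\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
(i) We have seen that the diameter is at most $3$ whp. It is at least $2$ whp: among a large fixed number of classes, two are likely to have size below $n^{1/3}$, and \eqref{eq:adj} applies.

Iterate Lemma~\ref{lem:sizes}. The proportions $\lambda_i/n$, in size-biased order, converge to the stick breaking sequence of the Poisson--Dirichlet$(\vartheta)$ law, which is a single atom if $\vartheta=0$. The numbers of classes of sizes $j=1,3,\dots$ have joint factorial moments converging to those of independent Poisson$(2\vartheta/j)$ variables. Conditioning finitely many classes to have bounded sizes does not change the first limit, so the two limits are independent.

Fix $B$. In the limit, a class of size $j\le B$ has a number of tree neighbours with generating function $(s/(2-s))^j$. These neighbours fall independently into the macroscopic classes, according to their proportions. Since
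\[
\sum_{j\text{ odd}}\frac{2\vartheta}j\Bigl(\frac s{2-s}\Bigr)^j=\sum_{d\ge1}\frac\vartheta d\,s^d,
\]
we recover the samples that define $f(\vartheta)$ as $B\to\infty$. So the probability that the classes of size at most $B$ are pairwise within distance $2$ tends to $f(\vartheta)$ as $n\to\infty$ and then $B\to\infty$.

It remains to treat the larger classes. Call a class $\delta$-large if its size is at least $\delta n$. By Lemma~\ref{lem:sizes} and \eqref{eq:adj}, the probability that some class of size above $B$ is not adjacent to some other $\delta$-large class is at most
\begin{equation}\label{eq:miss}
\sum_{j>B}\frac{C(1+\vartheta)}{\delta^2j^2}+o(1)\le\frac{C(1+\vartheta)}{\delta^2B}+o(1).
\end{equation}
Each of the following holds with probability as close to $1$ as we wish. For small $\delta_0$ there is a $\delta_0$-large class. By \eqref{eq:miss}, for large $B_0$, all classes of size above $B_0$ are within distance $1$ of it. By the previous paragraph, for small $\delta\le\delta_0$, each class of size at most $B_0$ is adjacent to a $\delta$-large class. By \eqref{eq:miss} again, for large $B$, every class of size above $B$ is then within distance $2$ of all classes. This proves (i).

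(ii) Suppose $\lambda_v$ is largest, so $\lambda_v\asymp n$. The tuples with $\lambda_i\le n/\log n$ for all $i<v$ have total weight $\sim n^{-1}(\frac12\log n)^{v-1}$. The others have weight $O(n^{-1}\log^{v-2}n\,\log\log n)$, with a constant depending on $v$. Hence $\lambda_v\sim n$, and the other $\log\lambda_i/\log n$ converge to $v-1$ independent uniform variables.

By \eqref{eq:adj}, the largest class is adjacent to all the others. Two other classes are adjacent, in the limit, exactly when their uniform variables sum to more than $1$. This has probability $1/2$ for one pair, and $(v-1)\int_0^1\min(x,1-x)^{v-2}\,dx=2^{2-v}$ for all pairs together.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:face}}\label{app:face}

We use the classical method of hook characters; compare \cite{Za,Pi}. Let $\chi_j$, for $0\le j<2c$, be the character of the $j$th exterior power of the standard representation of the symmetric group on $2c$ points. These characters are irreducible \cite[Proposition 3.12]{FH}. If $\tau$ has cycle lengths $l_1,l_2,\dots$, then expanding a determinant gives
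\[
P_\tau(x):=\sum_j(-x)^j\chi_j(\tau)=\frac{\prod_r(1-x^{l_r})}{1-x}.
\]
So $P_\tau(1)$ equals $2c$ if $\tau$ has one cycle, and $0$ otherwise. By Schur's lemma, $\E_0\chi_j(\sigma\alpha)=\chi_j(\sigma)\chi_j(\alpha)/\binom{2c-1}j$. Since $P_\alpha(x)=(1+x)(1-x^2)^{c-1}$, for $j\in\{2r-1,2r\}$ we have
\[
\frac{\chi_j(\alpha)}{\binom{2c-1}j}=(-1)^r\frac{\binom cr}{\binom{2c}{2r}}=\frac1{I_c}\int_0^{2\pi}(\mathrm i\sin\phi)^{2r}\cos^{2c-2r}\phi\,d\phi,
\]
where $I_c=\int_0^{2\pi}\cos^{2c}\phi\,d\phi\sim2\sqrt{\pi/c}$.

Odd powers of $\sin\phi$ integrate to zero. Thus $2cI_c\,\pi(\sigma)$ is the integral of $(1+x)P_\sigma(x)\cos^{2c}\phi$ at $x=\mathrm i\tan\phi$. Writing $d_u$ for the cycle lengths of $\sigma$,
\[
\pi(\sigma)=\frac1{2cI_c}\int_0^{2\pi}e^{2\mathrm i\phi}\prod_u\bigl(\cos^{d_u}\phi-(\mathrm i\sin\phi)^{d_u}\bigr)\,d\phi .
\]
Factors with $d_u=1$ have modulus $1$, and those with $d_u=2$ equal $1$. By monotonicity of $\ell^d$ norms, the product of the others has modulus at most $(|\cos\phi|^3+|\sin\phi|^3)^{2m/3}$. This function has four peaks, at the multiples of $\pi/2$, and by Laplace's method its integral is $\sim4\sqrt{\pi/m}$. The upper bound follows.

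Under the extra hypotheses, $\prod_u(-\mathrm i^{d_u})=-1$. Hence, at $\phi=j\pi/2+y/\sqrt m$, the integrand tends to $e^{-y^2}$ for each of the four values of $j$. Dominated convergence gives $\pi(\sigma)\sim(mc)^{-1/2}$. \qed

\section{Proof of Lemma~\ref{lem:A}}\label{app:A}

Let $d_1,\dots,d_k$ be the branching degrees. Insert Lemma~\ref{lem:face} and $(2c-1)!!\asymp2^cc!/\sqrt c$ into Proposition~\ref{prop:decomp}, and recall that $m-k=2g-1$ and $m\asymp g$. Up to bounded factors, the law of $\mathbf d$ is proportional to
\begin{equation}\label{eq:weight}
2^m\binom mk\binom cm\binom{2n}{n-c}\prod_{i=1}^k\frac1{d_i}\cdot\mathbf 1\Bigl\{\sum_{i=1}^k(d_i-2)=4g-2\Bigr\}.
\end{equation}

\emph{An unconstrained model.} Put
\[
\Lambda=\sum_{j\ge3}\frac{\rho^j}j=\gamma-\rho-\frac{\rho^2}2\asymp\rho^3(1+\gamma),\qquad z=\frac{2q\Lambda}{\rho^3}\le\frac23 .
\]
A direct computation from \eqref{eq:gamma} gives $M(1-z)=4g$. Define a law $\Q$ as follows. The variables $d_1,d_2,\dots$ are independent, with $\Q(d_i=j)=\rho^j/(j\Lambda)$ for $j\ge3$. Independently of them, with $m=k+2g-1$,
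\[
\Q(k)=\binom mkz^k(1-z)^{2g},\qquad \Q(c\mid k)=\binom cm\rho^{m+1}q^{c-m}.
\]
These are negative binomial laws. The mean of $k$ is $\bar k=Mz/2\asymp gq(1+\gamma)$, and its variance is $\asymp\bar k$. Given $k$, the variable $c-m$ has mean $(m+1)q/\rho$ and variance $(m+1)q/\rho^2$. Also
\[
\E_\Q(d_1-2)=4g/\bar k,\qquad \E_\Q d_1^2\le C(1+\gamma)\bigl(\E_\Q(d_1-2)\bigr)^2 .
\]
Let $b$ be the mass function of the Binomial$(2n,q/(1+q))$ law. Its mean is $n-M/(2\rho)$, and its variance is $\asymp nq$. By the choice of $z$, \eqref{eq:weight} is proportional to the $\Q$-probability of $\mathbf d$ multiplied by
\[
w=\frac{b(n-c)}{\max b}\,\mathbf 1\Bigl\{\sum_{i\le k}(d_i-2)=4g-2\Bigr\}\in[0,1].
\]
So $\P(\mathcal E)\le C\,\Q(\mathcal E)/\E_\Q w$ for every event $\mathcal E$ concerning $\mathbf d$.

\emph{A lower bound on $\E_\Q w$.} Recall that $nq\ge gq\ge K^{50}$. Let $k'$ be the first index at which $\sum_{i\le k'}(d_i-2)\ge4g-2$. By Chebyshev's inequality, $|k'-\bar k|\le C\sqrt{\bar k\log g}$ with probability at least $1/2$. For every $j\ge3$ we have $\Q(d_1=j\mid d_1\ge j)\ge q$. So, given $k'$, the sum equals $4g-2$ with probability at least $q\ge1/g$.

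For such $k'$, Stirling's formula shows that $k=k'$ with probability at least $g^{-C}$. By Chebyshev's inequality we then have $|c-M/(2\rho)|\le C\sqrt{nq}\,\log g$ with probability at least $1/2$. In that case $b(n-c)\ge e^{-C\log^2g}\max b$, again by Stirling's formula. Therefore $\E_\Q w\ge e^{-C\log^2g}$.

\emph{Concentration under $\Q$.} It now suffices to show that (A) fails with $\Q$-probability $O(g^Ce^{-\log^3g})$. Put $\eta'=\eta/\log g$. By Chernoff's bounds for negative binomial laws, outside probability $O(e^{-K})$,
\[
k=\bar k+O(\eta'gq),\qquad 2(c-m)=(1+O(\eta'))Mq/\rho .
\]
Then $c=M/(2\rho)+O(\eta'nq)$, which gives (A)(ii). Since $\Q(d_1>\Delta)\le\rho^{\Delta-3}\le Ce^{-\log^3g}$, a union bound gives (A)(i).

Summing geometric series,
\[
\frac{Mq}\rho+\bar k\,\E_\Q\bigl[d_1s^{d_1-2}\bigr]=\bar F(s),\qquad \bar k\,\E_\Q\Bigl[d_1\sum_{j=0}^{d_1-3}s^j\Bigr]=\bar G(s).
\]
Discarding degrees above $\Delta$ changes these means by a relative amount $o(\eta')$. By \eqref{eq:single}, each remaining summand is at most $K^{-49}$ times $\bar F(s)$ or $\bar G(s)$ respectively. For fixed $s$, Chernoff's bound thus gives (A)(iii) with error $O(\eta')$, outside probability $O(e^{-K})$.

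Take a union bound over $s\in\{0,g^{-2},2g^{-2},\dots,1\}$. The functions $F,G$ are nondecreasing, and $\bar F,\bar G$ change by a factor $1+O(1/g)$ between consecutive points. This gives (A)(iii) for all $s$. \qed

\section{Proof of Lemma~\ref{lem:forest}}\label{app:forest}

Put $\hat p=(n-c)/(2n)$. A given tree with $e$ edges has probability $\hat p^e(1-\hat p)^{e+1}$ under the law of $\mathcal T$. Let $b_L$ be the Binomial$(L,\hat p)$ mass function. Suppose $\tau_1,\dots,\tau_j$ have $e$ edges in total, and put $L=2n-2e-j$. The probability in (i) is $\Phi(2c-j,n-c-e)/\Phi(2c,n-c)$. Dividing it by $\prod_i\P(\mathcal T=\tau_i)$ gives
\begin{equation}\label{eq:density}
\frac{2c-j}{2c}\cdot\frac{2n}L\cdot\frac{b_L(n-c-e)}{b_{2n}(n-c)}.
\end{equation}
For small trees, $L\sim2n$ and both binomial laws have variance $\asymp nq\to\infty$. The argument $n-c$ is the mean of $b_{2n}$. The argument $n-c-e$ differs from the mean of $b_L$ by $|\hat pj-ec/n|\le Cj\rho e_*=o(\sqrt{nq})$. The local limit theorem for binomial laws proves (i).

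Write $|\mathcal T|$ for the number of edges of $\mathcal T$. We have $4\hat p(1-\hat p)=1-c^2/n^2$ and $c/n\asymp\rho$. Counting trees by the Catalan numbers gives $\P(|\mathcal T|=e)\le Ce^{-3/2}\exp(-\rho^2e/C)$. Therefore
\begin{equation}\label{eq:size}
2c\,\P(|\mathcal T|>e_*)\le Cg\exp(-\log^2g/C),\qquad \E\bigl[|\mathcal T|;|\mathcal T|>e_*\bigr]\le\frac C\rho\exp(-\log^2g/C).
\end{equation}
Since $\E|\mathcal T|\asymp q/\rho\ge1/(g\rho)$, part (ii) follows.

By (i) and (ii), the small trees of the forest contain $(1-o(1))(n-c)$ edges on average. So whp no tree that is not small has more than $(n-c)/4$ edges. For $j=1$ and $e\le(n-c)/4$ we have $L\ge n$, and \eqref{eq:density} is bounded. Hence \eqref{eq:size} shows that whp all trees are small. Finally, by (i) and \eqref{eq:height}, the expected number of small trees of height above $r_*$ is at most $Cc\rho q^{r_*}=o(1)$. \qed

\end{document}
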